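# Weyl laws for real and complex slow absolute spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traveling waves that drift along a slow manifold can carry a number of eigenvalues that diverges as the scale parameter $\varepsilon$ tends to zero. We determine the limiting distribution of these eigenvalues for general systems. If the slow absolute spectrum is thin, for instance real, a Weyl law holds without nondegeneracy conditions on turning points or fast layers. If it is complex and fills a region, the same law holds almost surely under arbitrarily small, $\varepsilon$-independent Gevrey perturbations, and it can fail under analytic ones. For the transitional pulses of the FitzHugh–Nagumo equation, we compute the Morse index to leading order and show that the unstable eigenvalues away from the origin are real and simple.

## 1 Introduction

A pulse that stays near a homogeneous state over a long interval acquires eigenvalues near the absolute spectrum of that state [19, 20]. Carter, Rademacher and Sandstede [4] found a similar effect for pulses that follow a slow manifold. The relevant set is then the *slow absolute spectrum* $\Sigma$, the union of the absolute spectra of the states that the profile visits. They proved that on the order of $1/\varepsilon$ eigenvalues lie near each real point of $\Sigma$, under conditions on the spatial eigenvalues, the turning points, the layers and a phase integral. Their theorem does not give the density of the eigenvalues, and they leave complex absolute spectrum open.

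We address both questions. Let $\mu_\varepsilon$ be $\varepsilon$ times the eigenvalue counting measure, and let $\nu_1,\dots,\nu_k$ be the leading spatial eigenvalues at the slow position $\xi$. The law that we establish is
$$
\mu_\varepsilon\longrightarrow\mu=\frac1{2\pi}\Delta_\lambda\int_0^T\operatorname{Re}(\nu_1+\dots+\nu_k)(\xi,\lambda)\,d\xi. \tag{1.1}
$$

- Theorem 5.3 proves (1.1) when $\Sigma$ is nowhere dense, given one regular point in each component of its complement. For reaction–diffusion pulses, every large $\lambda$ is regular. Turning points and layers may be degenerate, and there may be infinitely many of them.
- Theorem 5.4 proves (1.1) for arbitrary complex $\Sigma$ after a small random perturbation of the coefficients that does not depend on $\varepsilon$. Every non-analytic Gevrey class is allowed, and the statement is false in the analytic class.
- Theorem 6.1 treats the FitzHugh–Nagumo pulses of [4] without any perturbation. It gives the Morse index asymptotically. Away from the origin, it also gives reality, simplicity and a count with logarithmic remainder.

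The proofs of (1.1) rest on the subharmonicity of the logarithm of the Evans function. An upper bound holds regardless of layers and turning points, so it suffices to show that this bound is attained at enough points.

Several ideas come from earlier work. Logarithmic potentials were used for Toeplitz matrices by Hirschman [13]. Hager [11] and Hager and Sjöstrand [12] derived Weyl laws from a deterministic upper bound and a probabilistic lower bound for a determinant, with noise that depends on the small parameter. Bordeaux Montrieux [3] treated the large eigenvalues of systems on the circle with a fixed random perturbation. Twisted Toeplitz matrices with vanishing noise were studied in [2]. The closest discrete analogue of Theorem 5.4 that we know is due to Giandinoto and Shapiro [10], for tridiagonal matrices with vanishing entrywise noise. For analytic coefficients, the spectrum is known to be governed by complex paths [6, 22]; see [21] for the discrete problem. We also use a Lie algebra argument from control theory [15] and a Riccati reduction as in [9]. Cornwell [8] proved reality of the unstable spectrum for a doubly diffusive FitzHugh–Nagumo system.

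We describe the pulses in §2 and give an example in §3. The general setting is introduced in §4, and (1.1) is proved in §5. We return to the FitzHugh–Nagumo system in §6 and discuss open questions in §7.

## 2 Pulses in the FitzHugh–Nagumo system

Consider
$$
u_t=u_{xx}+f(u)-w,\qquad w_t=\varepsilon(u-\gamma w),\qquad f(u)=u(u-a)(1-u),
$$
with $0<\gamma<4$, in the frame $\zeta=x+ct$. Carter and Sandstede [5, Theorem 2.2] constructed pulses $(u_\varepsilon,w_\varepsilon)$, indexed by $s\in(0,8/27)$, that connect single to double pulses. For fixed $s$, their parameters satisfy $(c,a)=(1/\sqrt2,0)+O(\varepsilon)$.

Let $f_0(u)=u^2(1-u)$. The folds $u=0$ and $u=2/3$ divide the critical manifold $w=f_0(u)$ into branches $\mathcal M^\ell,\mathcal M^m,\mathcal M^r$. With $\xi=\varepsilon\zeta$, the reduced flow is
$$
u_\xi=g(u):=\frac{\sqrt2\,(1-\gamma u(1-u))}{2-3u}.
$$
The function
$$
V_0(u):=f_0'(u)-\tfrac18=\tfrac5{24}-3\big(u-\tfrac13\big)^2
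$$
is positive precisely between the Airy points $u_\pm=\frac13\pm\frac{\sqrt{10}}{12}$. Define $\hat u\in(0,2/3]$ by $f_0(\hat u)=\min\{s,8/27-s\}$.

We use the following facts from the construction in [5]; see also [4, §§2.2, 6.2.1, 6.3.2]. As $\varepsilon\to0$, the orbit converges to a singular orbit and traverses its pieces in this order.

**(P1)** It follows a monotone Nagumo front from the origin, the branch $\mathcal M^r$, a monotone Nagumo back from the upper fold, and the branch $\mathcal M^\ell$.

**(P2)** It follows a canard segment through the origin and up $\mathcal M^m$ to $u=\hat u$, and then an exit layer. For $s\le4/27$, this layer ends on $\mathcal M^\ell$. For $s>4/27$, it ends on $\mathcal M^r$, and the orbit returns to $\mathcal M^\ell$ along the Nagumo back.

**(P3)** The tail consists of canard segments, each followed by a monotone layer that leaves $\mathcal M^m$ at some $u\le u_-$ and ends on $\mathcal M^\ell$. The orbit stays in any given neighborhood of the origin after a number of such loops that is bounded independently of $\varepsilon$.

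Canard segments cross the origin at speed of order $\varepsilon$, and so spend time $O(\delta/\varepsilon)$ in $|u|\le\delta$ [5, 16].

## 3 A prototypical example

Complex slow absolute spectrum need not attract eigenvalues. Consider
$$
\varepsilon^2u''+(ix+b(x))u=\lambda u,\qquad u(\pm1)=0, \tag{3.1}
$$
where $b$ is holomorphic on $|\operatorname{Im}x|<1/2$. The absolute spectrum at $x$ is the ray $ix+b(x)+(-\infty,0]$, and these rays sweep out a region. The following fact is classical for $b=0$ [22].

**Lemma 3.1.** *There is $\rho>0$ such that, if $\sup|b|<\rho$, then (3.1) has no eigenvalue in $|\lambda|\le\rho$ for small $\varepsilon$.*

*Proof.* Solve (3.1) along the path $x(y)=y+\frac i4(1-y^2)$, $|y|\le1$. The first-order system for $(u,\varepsilon u')$ has spatial eigenvalues $\pm x_y\sqrt{\lambda-ix-b}$. The number $-ix(y)$ is nonzero with nonnegative real part, and $|\arg x_y^2|\le2\arctan\frac12<\frac\pi2$. The spatial eigenvalues therefore stay away from $i\mathbb R$ when $\rho$ is small.

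Diagonalization and roughness [7, Lecture 4] give an exponential dichotomy whose subspaces are $O(\varepsilon)$-close to the eigenvectors $(1,\pm\sqrt{\lambda-ix-b})$. The line $u=0$ is transverse to both. It is thus carried close to the unstable eigenvector at $y=1$ and misses the boundary condition there. ∎

## 4 Absolute spectra near slow manifolds

### 4.1 Setup

Let $\Omega\subset\mathbb C$ be open and connected, and let $1\le k<n$. We study
$$
\varepsilon U_\xi=A_\varepsilon(\xi,\lambda)U,\qquad U(0)\in Q^-_\varepsilon(\lambda),\quad U(T)\in Q^+_\varepsilon(\lambda), \tag{4.1}
$$
for $U\in\mathbb C^n$ and $\lambda\in\Omega$. We denote the evolution operator by $\Phi(\xi,\tilde\xi)$.

**Hypothesis 1.** *The matrices $A_\varepsilon$ are continuous and are holomorphic in $\lambda$. They are bounded uniformly in $(\xi,\varepsilon)$, locally in $\lambda$. There is a closed null set $Z\subset[0,T]$, containing $0$ and $T$, such that $A_\varepsilon\to A$ locally uniformly on $([0,T]\setminus Z)\times\Omega$.*

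The set $Z$ contains the positions of the fast layers. Only boundedness is required there.

**Hypothesis 2.** *The spaces $Q^-_\varepsilon$ and $Q^+_\varepsilon$ have dimensions $k$ and $n-k$. They have holomorphic bases whose exterior products $q_\varepsilon^\pm$ satisfy $\varepsilon\log|q^\pm_\varepsilon|\to0$ locally uniformly.*

The eigenvalues are the zeros of the Evans function
$$
E_\varepsilon(\lambda)=\big(\Lambda^k\Phi(T,0)\,q^-_\varepsilon\big)\wedge q^+_\varepsilon .
$$
We count them by their order, which for traveling waves is the algebraic multiplicity [1]. Put
$$
h_\varepsilon=\varepsilon\log|E_\varepsilon|,\qquad \mu_\varepsilon=\frac1{2\pi}\Delta h_\varepsilon=\varepsilon\sum_{E_\varepsilon(\lambda)=0}\delta_\lambda .
$$
Convergence of measures is always tested against continuous functions with compact support.

We call $\lambda_*\in\Omega$ *regular* if there is $\eta\in\mathbb R$ such that, for small $\varepsilon$, the equation $U_\zeta=(A_\varepsilon(\varepsilon\zeta,\lambda_*)-\eta)U$ has an exponential dichotomy on $[0,T/\varepsilon]$ with $\varepsilon$-independent constants, with unstable space $Q^-_\varepsilon$ at $0$ and stable space $Q^+_\varepsilon$ at $T/\varepsilon$.

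### 4.2 The slow absolute spectrum and its density

Order the eigenvalues $\nu_j$ of a matrix $M$ by decreasing real part, and set $\sigma(M)=\operatorname{Re}(\nu_1+\dots+\nu_k)$. This is the largest real part in the spectrum of the derivation $M^{[k]}$ that $M$ induces on $\Lambda^k\mathbb C^n$.

For $\xi\notin Z$, let $\Sigma_{\rm abs}(\xi)$ be the set of $\lambda$ for which $A(\xi,\lambda)$ has $\operatorname{Re}\nu_k=\operatorname{Re}\nu_{k+1}$. Let $\Sigma$ be the closure in $\Omega$ of the union of these sets. Define
$$
h(\lambda)=\int_0^T\sigma(A(\xi,\lambda))\,d\xi,\qquad \mu=\frac1{2\pi}\Delta h .
$$

**Lemma 4.1.** *The function $h$ is continuous and subharmonic, and it is harmonic outside $\Sigma$. Moreover:*

*(i) If each $\Sigma_{\rm abs}(\xi)$ has empty interior, then $\operatorname{supp}\mu=\Sigma$.*

*(ii) Suppose that $\Omega$ is a rectangle symmetric about $\mathbb R$, that $A$ is real for real $\lambda$, and that $\Sigma\subset\mathbb R$. Then $\mu=-\pi^{-1}d\Theta$ on $\mathbb R$, where $\Theta$ is the continuous function*
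$$
\Theta(\lambda)=\int_0^T\operatorname{Im}(\nu_1+\dots+\nu_k)(\xi,\lambda+i0)\,d\xi .
$$

*Proof.* The function $\sigma(A(\xi,\cdot))$ is the logarithm of the spectral radius of $\exp A^{[k]}$. It is continuous, and it is subharmonic by Vesentini's theorem [18, §6.4]. Outside $\Sigma_{\rm abs}(\xi)$, the sum $\nu_1+\dots+\nu_k$ is holomorphic. Integration in $\xi$ gives the first claim.

(i) Suppose that $h$ is harmonic near $\lambda_0$. Then so is $\sigma(A(\xi,\cdot))$ for almost every $\xi$, and by continuity for every $\xi\notin Z$. If $\lambda_0\in\Sigma_{\rm abs}(\xi)$, then $r\ge2$ eigenvalues of $A^{[k]}(\xi,\lambda_0)$ have real part $\sigma$. The mean of their continuations is holomorphic. Its real part is at most $\sigma$, with equality at $\lambda_0$, so equality holds nearby by the maximum principle. All $r$ eigenvalues then have real part $\sigma$ near $\lambda_0$, and $\lambda_0$ is interior to $\Sigma_{\rm abs}(\xi)$. This is excluded, so $\Sigma$ misses the open set on which $h$ is harmonic.

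(ii) For $\operatorname{Im}\lambda>0$, the sum $\nu_1+\dots+\nu_k$ is holomorphic. Its cluster set at a real point is connected and lies in the finite spectrum of $A^{[k]}$, so it extends continuously to $\mathbb R$. Since $h(\bar\lambda)=h(\lambda)$, Green's formula and the Cauchy–Riemann equations give $\Delta h=-2\,d\Theta$. ∎

In case (ii), the quantity $|\Delta'|/\pi$ of [4] is thus the density of $\mu$ wherever the hypotheses of [4] apply.

### 4.3 Reaction–diffusion systems

For complex spectra, we perturb $A_\varepsilon$ within a real linear subspace $\mathcal B\subset\mathbb C^{n\times n}$. Let $\mathfrak g(M)$ be the complex Lie algebra generated by the matrices $\operatorname{ad}_M^jX$ with $X\in\mathcal B$ and $j\ge0$. It is the smallest $\operatorname{ad}_M$-invariant Lie algebra that contains $\mathcal B$. Hence $\mathfrak g(M+X)=\mathfrak g(M)$ for $X$ in the complex span of $\mathcal B$.

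**Hypothesis 3.** *For all $\xi\notin Z$ and $\lambda\in\Omega$, we have $\mathfrak g(A(\xi,\lambda))\supset\mathfrak{sl}_n(\mathbb C)$.*

Linearizing a reaction–diffusion system about a pulse gives
$$
\begin{pmatrix}Du''\\0\end{pmatrix}-c\begin{pmatrix}u'\\w'\end{pmatrix}+F_\varepsilon(\zeta)\begin{pmatrix}u\\w\end{pmatrix}=\lambda\begin{pmatrix}u\\w\end{pmatrix}. \tag{4.2}
$$
Here $u\in\mathbb C^k$, the matrix $D$ is fixed and positive definite, $c$ has a positive limit, and $F_\varepsilon$ is uniformly bounded. The component $w$ may be absent. We set $U=(u,v,w)$ with $v=u'$, and let $Q^\pm_\varepsilon$ consist of the solutions that decay as $\zeta\to\pm\infty$.

Hypothesis 1 holds when the rescaled profile converges away from its layers. Hypothesis 2 follows from roughness if the profile is close to the rest state outside $[0,T/\varepsilon]$ and $\overline\Omega$ is a compact rectangle to the right of the essential spectrum.

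**Lemma 4.2.** *For (4.2), every $\lambda\in\Omega$ with $\operatorname{Re}\lambda>\sup_{\zeta,\varepsilon}\|F_\varepsilon\|$ is regular. Hypothesis 3 holds if $\mathcal B$ corresponds to all real perturbations of $F_\varepsilon$.*

*Proof.* The nondegenerate form $S=2\operatorname{Re}\langle Dv,u\rangle-c|u|^2-c|w|^2$ has $k$ positive directions. Along solutions,
$$
S'=2\langle Dv,v\rangle+2\operatorname{Re}\langle(\lambda-F_\varepsilon)(u,w),(u,w)\rangle\ge\theta|U|^2
$$
for some $\theta>0$. A strict Lyapunov form yields an exponential dichotomy on $\mathbb R$ with uniform constants [7, Lecture 7]. This proves regularity.

Write $E_{vu}(X)$ for the block $X$ that maps $u$ to $v$, and similarly for the other blocks. The complex span of $\mathcal B$ consists of all maps from $(u,w)$ to $(v,w)$. Modulo this span, $A$ equals $A_0=E_{uv}(I)+E_{vv}(cD^{-1})$. The bracket $[A_0,E_{vu}(X)]$ shows that $P(X)=E_{uu}(X)-E_{vv}(X)$ lies in $\mathfrak g$. Next,
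$$
[P(I),[A_0,P(X)]]=-4E_{uv}(X).
$$
So $\mathfrak g$ contains all blocks $u\to v$, $v\to u$, $u\to w$ and $w\to v$. These generate $\mathfrak{sl}_n$. ∎

## 5 Eigenvalue distribution along slow manifolds

A superscript $B$ indicates that $A_\varepsilon$ and $A$ are replaced by $A_\varepsilon+B(\xi)$ and $A+B(\xi)$.

### 5.1 Growth of the Evans function

**Lemma 5.1.** *Fix $\lambda\in\Omega$, $R\ge0$ and $\delta>0$. There are points $\xi_1<\dots<\xi_{m+1}$ in $[0,T]\setminus Z$, with $\xi_1<\delta$ and $\xi_{m+1}>T-\delta$, such that*
$$
\Big|\varepsilon\sum_{i=1}^m\log\|\Lambda^k\Phi^B(\xi_{i+1},\xi_i)\|-h^B(\lambda)\Big|\le\delta
$$
*for all small $\varepsilon$ and all $B$ with $\|B\|_{C^1}\le R$.*

*Proof.* Let $\delta'>0$. For each matrix $M_0$, there are $\rho,C>0$ with the following property. If $\|M(\zeta)-M_0\|\le\rho$ on $[0,L]$, then the evolution $\Psi$ of $x'=M^{[k]}(\zeta)x$ across $[0,L]$ satisfies
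$$
\big|\log\|\Psi\|-\sigma(M_0)L\big|\le\delta'L+C .
$$
Indeed, for $\eta$ slightly above $\sigma(M_0)$, the matrix $M_0^{[k]}-\eta$ is stable. For $\eta$ slightly below $\sigma(M_0)$, it is hyperbolic with a nontrivial unstable space. Roughness of these two dichotomies gives the two bounds. By compactness and continuity of $\sigma$, the constants are uniform for $M_0$ in a bounded set.

Choose disjoint compact intervals $J_1<\dots<J_m$ in $[0,T]\setminus Z$ of total length greater than $T-\delta'$. Take them so short that $A+B$ varies by less than $\rho/2$ on each, for all $\|B\|_{C^1}\le R$. Let $\xi_i$ be the left endpoint of $J_i$, and let $\xi_{m+1}$ be the right endpoint of $J_m$.

The estimate above applies on each $J_i$. Across a gap of length $l$, the evolution and its inverse are bounded by $e^{Cl/\varepsilon}$. The total error is therefore $O(\delta')+o(1)$, and it remains to take $\delta'$ small. ∎

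**Lemma 5.2.** *Assume Hypotheses 1 and 2. Suppose that $h_{\varepsilon_j}\to h$ pointwise on a nonempty set $\mathcal D\subset\Omega$, where $\varepsilon_j\to0$. Then $(h_{\varepsilon_j})$ is precompact in $L^1_{\rm loc}(\Omega)$. Every subharmonic limit $\tilde h$ equals $h$ on the closure of the union of $\mathcal D$ with those components of $\Omega\setminus\Sigma$ that meet $\mathcal D$.*

*Proof.* By Gronwall's inequality, the subharmonic functions $h_\varepsilon$ are locally uniformly bounded above. Lemma 5.1 and submultiplicativity give $\limsup h_\varepsilon\le h$ pointwise.

We use [14, Theorem 4.1.9]. A sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$. The subharmonic limit satisfies $\tilde h\ge\limsup h_{\varepsilon_j}$ along that subsequence, with equality almost everywhere.

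The first alternative is excluded on $\mathcal D$. Thus $\tilde h\le h$ almost everywhere, and hence everywhere by the submean inequality and the continuity of $h$. Also $\tilde h\ge h$ on $\mathcal D$. On $\Omega\setminus\Sigma$, the function $\tilde h-h\le0$ is subharmonic, so it vanishes on each component that meets $\mathcal D$. Finally, upper semicontinuity of $\tilde h$ extends the inequality $\tilde h\ge h$ to the closure. ∎

### 5.2 Thin slow absolute spectra

**Theorem 5.3.** *Assume Hypotheses 1 and 2, and suppose that a regular point exists. Let $\Omega_*$ be the union of the components of $\Omega\setminus\Sigma$ that contain a regular point.*

*(i) As $\varepsilon\to0$, we have $\mu_\varepsilon\to\mu$ on the interior of $\overline{\Omega_*}$ in $\Omega$. In particular, if $\Omega_*$ is dense, then $\mu_\varepsilon\to\mu$ on $\Omega$ and $\operatorname{supp}\mu=\Sigma$.*

*(ii) Suppose that $h|_{\Omega_*}$ has no harmonic extension to a neighborhood of $\lambda_0\in\Omega\cap\partial\Omega_*$. Then $\liminf\mu_\varepsilon(G)>0$ for every disc $G\subset\Omega$ centered at $\lambda_0$.*

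*Proof.* Let $\lambda_*$ be regular and $\xi\notin Z$. After translation to $\zeta=\xi/\varepsilon$, the weighted equations converge locally uniformly to $U_\zeta=(A(\xi,\lambda_*)-\eta)U$. Every limit of their dichotomy projections defines a dichotomy of this equation on $\mathbb R$ with the same constants. It is therefore the spectral projection.

It follows that $\operatorname{Re}(\nu_k-\nu_{k+1})$ has a positive lower bound that does not depend on $\xi$. The functions $A(\xi,\cdot)$ are equicontinuous, so $\lambda_*\notin\Sigma$. It also follows that $\Phi(\xi,0)Q^-_\varepsilon$ converges to the spectral subspace of $\nu_1,\dots,\nu_k$.

Let $\Pi_\varepsilon(\xi)$ be the orthogonal projection onto $\Phi(\xi,0)Q^-_\varepsilon$. Then
$$
\varepsilon\frac{d}{d\xi}\log|\Lambda^k\Phi(\xi,0)q^-_\varepsilon|=\operatorname{Re}\operatorname{tr}(\Pi_\varepsilon A_\varepsilon)\longrightarrow\sigma(A(\xi,\lambda_*))
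$$
boundedly, for $\xi\notin Z$. The angle between $\Phi(T,0)Q^-_\varepsilon$ and $Q^+_\varepsilon$ is bounded below, because the dichotomy projections are bounded. Integration gives $h_\varepsilon(\lambda_*)\to h(\lambda_*)$.

By Lemma 5.2, every sequence $\varepsilon_j\to0$ has a subsequence along which $h_\varepsilon\to\tilde h$ in $L^1_{\rm loc}$, with $\tilde h=h$ on $\overline{\Omega_*}$. Taking Laplacians proves the convergence in (i), and Lemma 4.1(i) gives the support. If $\mu_{\varepsilon_j}(G)\to0$, then $\tilde h$ is harmonic on $G$ and extends $h|_{\Omega_*}$. This proves (ii). ∎

In particular, (1.1) holds for the pulses of §4.3 whenever $\Sigma$ is real and the rectangle $\Omega$ extends far enough to the right.

### 5.3 Complex slow absolute spectra

Let $G_j$ be independent standard Gaussian vectors in $\mathcal B$, and put
$$
B(\xi)=\sum_{j\ge1}\beta_jG_j\sin\frac{j\pi\xi}{T},\qquad \sum_j j\beta_j<\infty,\qquad \beta_j\ge\beta e^{-j^\alpha}, \tag{5.1}
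$$
where $\beta>0$ and $0<\alpha<1$. Almost surely, $B$ is $C^1$. For $\beta_j=\beta e^{-j^\alpha}$, it is of Gevrey class $1/\alpha$, and its amplitude $\beta$ can be arbitrarily small.

**Theorem 5.4.** *Assume Hypotheses 1–3, and let $B$ be given by (5.1). For every sequence $\varepsilon_j$ with $\varepsilon_j\log j\to0$, we have almost surely*
$$
\mu^B_{\varepsilon_j}\longrightarrow\mu^B\quad\text{on }\Omega .
$$
*In particular, the convergence holds in probability as $\varepsilon\to0$.*

No regular point is needed here. If the frozen absolute spectra have empty interior, then Lemma 4.1(i) shows that on the order of $1/\varepsilon$ eigenvalues accumulate at every point of $\Sigma^B$.

**Remark 5.5.** The theorem fails for $\alpha=1$. Consider (3.1) with $\xi=x+1$ and $T=2$, and let $b$ be the real scalar series (5.1) with $\beta_j=\beta e^{-j}$. Hypotheses 1–3 hold. With positive probability, $\sup|b|<\rho$ on $|\operatorname{Im}x|<1/2$. The disc $|\lambda|<\rho$ then contains no eigenvalues for small $\varepsilon$, by Lemma 3.1. It does contain the point $b(0)\in\Sigma^B=\operatorname{supp}\mu^B$.

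To prove the theorem, we insert localized perturbations that turn the evolving subspace toward the direction of fastest growth. Choose an integer $N\geq1$ with
$$
\vartheta:=\frac{2N\alpha}{2N-\alpha}<1 .
$$
Let $K$ be the real function with Fourier transform $e^{-y^{2N}}$. Then $\int K=1$, and a shift of contour shows that $K$ decays faster than any exponential.

Let $\mathcal T$ be the real span of the functions $K((\zeta-\zeta_0)/r)X$ with $\zeta_0\in\mathbb R$, $r>0$ and $X\in\mathcal B$. For $b$ in the complex span of $\mathcal T$, let $S(M,b)$ be the solution operator from $-\infty$ to $+\infty$ of
$$
Y'=e^{-\zeta M}b(\zeta)e^{\zeta M}Y .
$$

**Lemma 5.6.** *Let $\mathcal K$ be a compact set of matrices $M$ with $\mathfrak g(M)\supset\mathfrak{sl}_n$. There are $b_1,\dots,b_d\in\mathcal T$ and $c_0>0$ such that*
$$
\max_l|p(\Lambda^kS(M,b_l)q)|\ge c_0
$$
*for all $M\in\mathcal K$, all unit vectors $q\in\Lambda^k\mathbb C^n$ and all unit functionals $p$.*

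*Proof.* By continuity and compactness, it suffices to find one $b\in\mathcal T$ with $p(\Lambda^kS(M,b)q)\ne0$ for given $(M,p,q)$. Suppose that there is none. Take
$$
b=\sum_{j=1}^J\tau_jr^{-1}K((\zeta-\zeta_j)/r)X_j,\qquad\zeta_1<\dots<\zeta_J,
$$
and write $X(\zeta)=e^{-\zeta M}Xe^{\zeta M}$. As $r\to0$, the matrix $S(M,b)$ tends to $e^{\tau_JX_J(\zeta_J)}\cdots e^{\tau_1X_1(\zeta_1)}$. Differentiating once in each $\tau_j$ at zero gives
$$
p\big(X_J(\zeta_J)^{[k]}\cdots X_1(\zeta_1)^{[k]}q\big)=0\qquad\text{for all }J\ge0 .
$$
By analyticity, this holds for all $\zeta_j$, whether ordered or not. Differentiation in the $\zeta_j$ shows that $p$ annihilates the $\mathfrak g(M)$-module generated by $q$. Since $\Lambda^k\mathbb C^n$ is irreducible under $\mathfrak{sl}_n$, we get $p=0$, a contradiction. ∎

*Proof of Theorem 5.4.* Fix $\lambda$, $R$ and $\delta$, and take $\xi_1,\dots,\xi_{m+1}$ from Lemma 5.1. Apply Lemma 5.6 to the matrices $A(\xi_i,\lambda)+X$ with $X\in\mathcal B$ and $|X|\le R$.

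Fix $\alpha'\in(\alpha,1)$. Choose real Gevrey cutoffs $\chi_i$ with disjoint supports in $(0,T)$, such that $\chi_i(\xi_i)=1$ and $|\hat\chi_i(y)|\le Ce^{-|y|^{\alpha'}}$. For $t=(t_1,\dots,t_{m+1})$ with $t_i\in\mathbb R^d$, define
$$
b^{t_i}=\sum_lt_{il}b_l,\qquad e(t)(\xi)=\sum_i\chi_i(\xi)\,b^{t_i}\Big(\frac{\xi-\xi_i}{\varepsilon}\Big).
$$

**Step 1: One localized perturbation.** Let $\|B_0\|_{C^1}\le R$, and write $\Phi=\Phi^{B_0}$. Variation of constants gives
$$
\Phi^{B_0+e(t)}(T,0)=\Phi(T,\xi_{m+1})S_{m+1}\Phi(\xi_{m+1},\xi_m)S_m\cdots S_1\Phi(\xi_1,0), \tag{5.2}
$$
where $S_i=S_i(t_i)$ is the solution operator across $\mathbb R$ of
$$
Y'=\chi_i(\xi_i+\varepsilon\zeta)\,\Phi(\xi_i,\xi_i+\varepsilon\zeta)\,b^{t_i}(\zeta)\,\Phi(\xi_i+\varepsilon\zeta,\xi_i)\,Y .
$$
The coefficient is bounded by the integrable function $Ce^{C|\zeta|}|b^{t_i}(\zeta)|$. By dominated convergence,
$$
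S_i(t_i)\to S\big(A(\xi_i,\lambda)+B_0(\xi_i),b^{t_i}\big),
$$
uniformly in $B_0$ and locally uniformly in $t_i\in\mathbb C^d$.

For unit $p$ and $q$, the entire functions $t_i\mapsto p(\Lambda^kS_i(t_i)q)$ are thus uniformly bounded on compact sets. For small $\varepsilon$, each has modulus at least $c_0/2$ at one of the coordinate unit vectors. We apply Cartan's minimum modulus estimate [17, Chapter I, Theorem 11] on the rays from that point and integrate in polar coordinates. This gives
$$
\big|\{t_i\in[-1,1]^d:|p(\Lambda^kS_i(t_i)q)|<\varrho\}\big|\le C\varrho^\kappa, \tag{5.3}
$$
with $C,\kappa>0$ independent of $\varrho$, $\varepsilon$, $B_0$, $p$ and $q$.

**Step 2: A lower bound for most $t$.** Put $\Psi_i=\Lambda^k\Phi(\xi_{i+1},\xi_i)$. By the singular value decomposition, there are unit functionals $p_i$ with $|\Psi_ix|\ge\|\Psi_i\|\,|p_i(x)|$. Let $p_{m+1}$ be the normalization of the functional
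$$
\ell(x)=(\Lambda^k\Phi(T,\xi_{m+1})x)\wedge q^+_\varepsilon .
$$
Define $x_1=\Lambda^k\Phi(\xi_1,0)q^-_\varepsilon$ and $x_{i+1}=\Psi_i(\Lambda^kS_i)x_i$.

The vector $x_i\neq0$ depends only on $t_1,\dots,t_{i-1}$, and $p_i$ does not depend on $t$. Take $\varrho=e^{-\delta/((m+1)\varepsilon)}$. By (5.3) and Fubini's theorem, the inequalities
$$
|p_i(\Lambda^kS_i\,x_i)|\ge\varrho|x_i|,\qquad i=1,\dots,m+1,
$$
hold for all $t\in[-1,1]^{d(m+1)}$ outside a set of measure $Ce^{-c_1/\varepsilon}$, where $c_1>0$. For such $t$, (5.2) gives
$$
|E_\varepsilon^{B_0+e(t)}(\lambda)|\ge e^{-\delta/\varepsilon}\,\|\ell\|\,|x_1|\prod_{i=1}^m\|\Psi_i\| .
$$
The two end intervals have length less than $\delta$. Hypothesis 2 and Lemma 5.1 therefore yield
$$
h_\varepsilon^{B_0+e(t)}(\lambda)\ge h^{B_0}(\lambda)-C_1\delta \tag{5.4}
$$
for small $\varepsilon$, with $C_1$ independent of $\delta$.

**Step 3: The cost of the perturbations.** The Cameron–Martin norm of a function with sine coefficients $e_j\in\mathcal B$ is given by $\|e\|_{\mathcal H}^2=\sum|e_j|^2/\beta_j^2$. The weight $\omega(y)=2|Ty/\pi|^\alpha$ is subadditive, and $|\hat b_l(y)|\le Ce^{-y^{2N}/C}$. For $|t|\le1$, the convolution formula and Young's inequality give
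$$
e^{\omega(y)}|\widehat{e(t)}(y)|\le C\int\exp\big(C\varepsilon^{-\alpha}|y'|^\alpha-y'^{2N}/C\big)\,dy'\le\exp(C\varepsilon^{-\vartheta}).
$$
Thus $|e_j|\le\exp(C\varepsilon^{-\vartheta}-2j^\alpha)$, and by linearity $\|e(t)\|_{\mathcal H}\le|t|\exp(C\varepsilon^{-\vartheta})$ for all $t$.

Fix $\vartheta'\in(\vartheta,1)$, and let $r=\exp(-\varepsilon^{-\vartheta'})$. On the cube $\mathcal C=[-r,r]^{d(m+1)}$, we have $\|e(t)\|_{\mathcal H}\le1$ for small $\varepsilon$.

**Step 4: Averaging.** Consider the set
$$
\mathcal S=\{B:\ \|B\|_{C^1}\le R,\ h_\varepsilon^B(\lambda)<h^B(\lambda)-(C_1+1)\delta\}.
$$
The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$
\mathbb P(B\in\mathcal S)^2\le\exp(\|e(t)\|^2_{\mathcal H})\,\mathbb P(B+e(t)\in\mathcal S).
$$
We average this over $t\in\mathcal C$. Fix a realization $B$, and suppose that $B_0:=B+e(t_0)\in\mathcal S$ for some $t_0\in\mathcal C$. Since $\|e(t-t_0)\|_\infty\le Cr$, uniform continuity of $\sigma$ gives $|h^{B+e(t)}(\lambda)-h^{B_0}(\lambda)|\le\delta$ for $t\in\mathcal C$. Hence $B+e(t)\in\mathcal S$ is possible only if $t-t_0$ violates (5.4). By Step 2,
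$$
\mathbb P(B\in\mathcal S)^2\le Cr^{-d(m+1)}e^{-c_1/\varepsilon}\le e^{-c_1/(2\varepsilon)}
$$
for small $\varepsilon$.

These probabilities are summable along $\varepsilon_j$. We apply the Borel–Cantelli lemma for $R\in\mathbb N$, $1/\delta\in\mathbb N$ and $\lambda$ in a countable dense set $\mathcal D$. Together with the upper bound from Lemma 5.1, this shows that almost surely $h^B_{\varepsilon_j}\to h^B$ on $\mathcal D$. Lemma 5.2 gives convergence in $L^1_{\rm loc}$, and hence $\mu^B_{\varepsilon_j}\to\mu^B$.

Every null sequence has a subsequence with $\varepsilon_j\log j\to0$. This gives convergence in probability. ∎

## 6 Application to the FitzHugh–Nagumo system

We linearize about a pulse from §2 and write perturbations as $e^{c\zeta/2}(\psi,\sqrt\varepsilon\,z)$ with $\psi,z\in L^2$. The eigenvalue problem becomes
$$
\psi''+(V-\lambda)\psi=\sqrt\varepsilon\,z,\qquad z'=-\kappa z+\frac{\sqrt\varepsilon}{c}\psi, \tag{6.1}
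$$
where
$$
V=f'(u_\varepsilon)-\frac{c^2}4,\qquad \kappa=\frac c2+\frac{\lambda+\varepsilon\gamma}c .
$$
For $\gamma>3/2$, the unweighted essential spectrum is stable [4, Lemma 6.1], and the weight does not change the eigenvalues in $\operatorname{Re}\lambda\ge0$.

Let $\mathcal N_\varepsilon(\lambda)$ be the number of eigenvalues with real part at least $\lambda$, counted with multiplicity. Define
$$
\Theta(\lambda,\hat u)=\int_0^{\hat u}\sqrt{\big(V_0(u)-\lambda\big)_+}\;\frac{2-3u}{\sqrt2\,(1-\gamma u(1-u))}\,du .
$$

**Theorem 6.1.** *Fix $0<\gamma<4$, $0<s<8/27$ and $0<\delta<1$.*

*(i) For every $\lambda\ge0$, we have $\varepsilon\mathcal N_\varepsilon(\lambda)\to\Theta(\lambda,\hat u)/\pi$. In particular, the Morse index is $\Theta(0,\hat u)/(\pi\varepsilon)+o(1/\varepsilon)$.*

*(ii) For small $\varepsilon$, every eigenvalue with real part at least $\delta$ is real and algebraically simple.*

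*(iii) Let $\hat u_\varepsilon\to\hat u$ be the take-off point of the pulse, as defined in §6.2. Uniformly in $\lambda\ge\delta$,*
$$
\mathcal N_\varepsilon(\lambda)=\frac{\Theta(\lambda,\hat u_\varepsilon)}{\pi\varepsilon}+O(|\log\varepsilon|).
$$

For $\gamma=2$ and $\hat u\ge u_+$, partial fractions give
$$
\frac{\Theta(0,\hat u)}\pi=\sqrt{\tfrac38}\,\operatorname{Re}\Big[(3+i)\Big(z_0-\sqrt{z_0^2-\tfrac5{72}}\Big)\Big]\approx0.0697,\qquad z_0=\frac{1+3i}6,
$$
with the square root in the upper half plane. This is consistent with the largest counts reported in [4], namely $6$ for $\varepsilon=0.01$ and $3$ for $\varepsilon=0.02$.

### 6.1 The Morse index

*Proof of Theorem 6.1(i).* For $U=(\psi,\psi',z)$, the form $S=2\operatorname{Re}(\psi'\bar\psi)-c|z|^2$ satisfies
$$
S'=2|\psi'|^2+2(\operatorname{Re}\lambda-V)|\psi|^2+2c\operatorname{Re}\kappa\,|z|^2 . \tag{6.2}
$$
Since $V\le5/24+O(\varepsilon)$, there are no eigenvalues with $\operatorname{Re}\lambda\ge1/4$, and $\lambda=1$ is regular.

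For an eigenfunction with $\operatorname{Re}\lambda\ge-1/16$, the second equation in (6.1) gives $\|z\|\le6\sqrt\varepsilon\|\psi\|$. Pairing the first equation with $\psi$ then gives
$$
|\operatorname{Im}\lambda|\le6\varepsilon . \tag{6.3}
$$

Let $\Omega=(-1/16,2)+i(-1,1)$. By (P1)–(P3), after translating the pulse and passing to a subsequence, there is $T$ with the following two properties. First, $|u_\varepsilon|\le1/100$ outside $[0,T/\varepsilon]$. Second, $u_\varepsilon(\xi/\varepsilon)$ converges locally uniformly, outside a finite subset of $[0,T]$, to a concatenation $u_0(\xi)$ of reduced trajectories. This gives Hypothesis 1.

Outside $[0,T/\varepsilon]$, we have $V\le-1/10$, so (6.2) is uniformly positive there for $\lambda\in\Omega$. Integrating it over the two half lines gives $S\ge\theta|U|^2$ on $Q^-_\varepsilon$ and $S\le-\theta|U|^2$ on $Q^+_\varepsilon$, with $\theta>0$ uniform. These spaces are therefore uniformly bounded holomorphic graphs over $\psi$ and over $(\psi,z)$, respectively. Hypothesis 2 holds with $k=1$.

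The limiting spatial eigenvalues are $\pm\sqrt{\lambda-V_0(u_0)}$ and $-\sqrt2(\lambda+1/4)$. Hence $\Sigma\subset(-1/16,5/24]$, and $\Omega\setminus\Sigma$ is connected and dense. Theorem 5.3 and Lemma 4.1(ii) give $\mu_\varepsilon\to\mu$, where $\mu$ has no atoms and
$$
\mu([\lambda,2))=\frac1\pi\int_0^T\sqrt{(V_0(u_0(\xi))-\lambda)_+}\,d\xi .
$$
For $\lambda\ge0$, only the canard segment in (P2) contributes. The substitution $d\xi=du/g(u)$ turns the integral into $\Theta(\lambda,\hat u)$, which does not depend on the subsequence. Together with (6.3), this proves (i). ∎

### 6.2 Reduction to a scalar equation

Fix $0<u_1<\min\{\hat u,u_-\}$, and let $\zeta_1$ be the point at which the canard segment in (P2) crosses $u=u_1$. Let $\zeta_2$ lie on the exit layer, at a small fixed distance from its landing point. Put $J=[\zeta_1,\zeta_2]$, and define $\hat u_\varepsilon\in(0,2/3]$ by
$$
f_0(\hat u_\varepsilon)=\min\{w_\varepsilon(\zeta_2),4/27\}.
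$$

**Lemma 6.2.** *There is an $\varepsilon$-independent complex neighborhood $G$ of $[\delta,1]$ in which, for small $\varepsilon$, the eigenvalues of (6.1) coincide, with multiplicity, with those of*
$$
\psi''=(\lambda-V+\varepsilon p)\psi+\varepsilon q\psi'\ \text{ on }J,\qquad \psi'(\zeta_1)=m_-\psi(\zeta_1),\quad\psi'(\zeta_2)=m_+\psi(\zeta_2). \tag{6.4}
$$
*The functions $p(\zeta,\lambda)$, $q(\zeta,\lambda)$ and $m_\pm(\lambda)$ are holomorphic in $\lambda$ and real for real $\lambda$. The functions $p,q,q'$ are uniformly bounded. Moreover, $m_\pm=m^0_\pm+O(\varepsilon)$, where $m^0_\pm$ are holomorphic, real for real $\lambda$, and satisfy $\mp\operatorname{Im}m^0_\pm/\operatorname{Im}\lambda>0$.*

*Proof.* **The outer intervals.** Let $H_-$ and $H_+$ be the Dirichlet realizations of $\partial_\zeta^2+V$ on $(-\infty,\zeta_1)$ and $(\zeta_2,\infty)$. We claim that $H_\pm\le o(1)$.

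For large fixed $L$, (P1)–(P3) give $V\le o(1)$ on these half lines outside intervals of length $2L$ around the Nagumo fronts and backs. On the concentric intervals of length $4L$, the potential converges to $V_0(u_*)$, where $u_*$ is the corresponding Nagumo profile. The operator $\partial^2_\zeta+V_0(u_*)$ is nonpositive, since it annihilates the positive function $e^{-\zeta/(2\sqrt2)}|u_*'|$. A quadratic partition of unity gives $H_\pm\le o(1)+CL^{-2}$, which proves the claim.

The resolvents of $H_\pm$ are thus uniformly bounded for $\operatorname{Re}\lambda\ge\delta/2$. Let $\psi^0_\pm$ be the decaying solutions of $\psi''+(V-\lambda)\psi=0$ on the two half lines that equal $1$ at the endpoint. Let $m^0_\pm$ be their derivatives there. Green's identity gives
$$
\operatorname{Im}m_\pm^0=\mp\operatorname{Im}\lambda\,\|\psi_\pm^0\|^2 .
$$
We solve the second equation in (6.1) forward in $\zeta$ and insert the result into the first. A Neumann series then describes the decaying solutions of (6.1). Those on the left are spanned by a solution with
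$$
(\psi,\psi',z)(\zeta_1)=\big(1,\;m^0_-+O(\varepsilon),\;O(\sqrt\varepsilon)\big). \tag{6.5}
$$
Those on the right are characterized by a relation
$$
\psi'(\zeta_2)=(m^0_++O(\varepsilon))\psi(\zeta_2)+O(\sqrt\varepsilon)z(\zeta_2). \tag{6.6}
$$
All coefficients are holomorphic in $\lambda$.

**The inner interval.** Let $Y=(\psi,\psi')$, and let $\Phi_0$ be the evolution of $\psi''=(\lambda-V)\psi$. Put $\beta^2=\operatorname{Re}\lambda+1/8$. In the norm $(\beta^2|\psi|^2+|\psi'|^2)^{1/2}$, solutions grow in either direction at rate at most $|\beta^2+\lambda-V|/(2\beta)$. For real $\lambda>0$ and $-1/8\le V\le5/24$, this rate is at most $\beta$.

These bounds on $V$ hold up to an arbitrarily small error on $J$, except on a terminal interval of bounded length. Also, for real $\lambda$,
$$
\kappa^2=\beta^2+2\lambda^2+O(\varepsilon).
$$
For a sufficiently thin neighborhood $G$, we therefore have
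$$
|e^{-\kappa(\zeta-\tilde\zeta)}|\,\|\Phi_0(\tilde\zeta,\zeta)\|\le Ce^{-\theta(\zeta-\tilde\zeta)},\qquad \zeta_1\le\tilde\zeta\le\zeta\le\zeta_2, \tag{6.7}
$$
with $C,\theta>0$ uniform.

The plane $z=\sqrt\varepsilon\,rY$, with a row vector $r=(p,q)$, is invariant under (6.1) if
$$
r(\zeta)=e^{-\kappa(\zeta-\zeta_1)}r(\zeta_1)\Phi_0(\zeta_1,\zeta)+\int_{\zeta_1}^\zeta e^{-\kappa(\zeta-\tilde\zeta)}\big[(c^{-1},0)-\varepsilon qr\big](\tilde\zeta)\,\Phi_0(\tilde\zeta,\zeta)\,d\tilde\zeta .
$$
Take $r(\zeta_1)=(z(\zeta_1)/\sqrt\varepsilon,0)$, with $z(\zeta_1)$ from (6.5). By (6.7), the right-hand side is a contraction on a fixed ball in $C(J)$. Its fixed point is holomorphic in $\lambda$, and the differentiated equation bounds $r'$.

The solution (6.5) lies in this plane, on which (6.1) reduces to the equation in (6.4). Substituting $z=\sqrt\varepsilon\,rY$ into (6.6) defines $m_+$. The Evans function is then a nonvanishing holomorphic multiple of
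$$
\mathcal E(\lambda)=\psi'(\zeta_2)-m_+\psi(\zeta_2),
$$
where $\psi$ is the solution (6.5). ∎

### 6.3 Reality and simplicity

*Proof of Theorem 6.1(ii).* By (6.3), the eigenvalues in question lie within $6\varepsilon$ of $[\delta,1]$. Put $\rho(\zeta)=\exp(-\varepsilon\int_{\zeta_1}^\zeta\operatorname{Re}q)$. The coefficients in (6.4) are bounded, so interpolation on unit intervals gives, for every solution,
$$
\int_J\rho|\psi'|^2+\sum_{j=1,2}\rho(\zeta_j)|\psi(\zeta_j)|^2\le C\int_J\rho|\psi|^2 . \tag{6.8}
$$

Suppose that $\lambda$ is a nonreal eigenvalue. We have
$$
\big(\rho\operatorname{Im}(\psi'\bar\psi)\big)'=\rho\big[(\operatorname{Im}\lambda+\varepsilon\operatorname{Im}p)|\psi|^2+\varepsilon\operatorname{Im}q\,\operatorname{Re}(\psi'\bar\psi)\big].
$$
Cauchy's estimates give $|\operatorname{Im}p|+|\operatorname{Im}q|\le C|\operatorname{Im}\lambda|$ and $\pm\operatorname{Im}m_\pm/\operatorname{Im}\lambda\le C\varepsilon$. Integrate the identity over $J$, divide by $\operatorname{Im}\lambda$, and use (6.8). The result is $\int\rho|\psi|^2\le C\varepsilon\int\rho|\psi|^2$, a contradiction.

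Now let $\lambda$ be real, let $\psi$ be the solution (6.5), and denote $\partial_\lambda$ by a dot. The function $W=\psi\dot\psi'-\psi'\dot\psi$ satisfies
$$
(\rho W)'=\rho\big[(1+\varepsilon\dot p)\psi^2+\varepsilon\dot q\,\psi\psi'\big],\qquad W(\zeta_1)=\dot m_- .
$$
Since $\pm\dot m_\pm\le C\varepsilon$, inequality (6.8) gives
$$
W(\zeta_2)-\dot m_+\psi(\zeta_2)^2>0 . \tag{6.9}
$$
At an eigenvalue, the left-hand side equals $\psi(\zeta_2)\dot{\mathcal E}(\lambda)$. The zero of $\mathcal E$ is therefore simple. ∎

### 6.4 The counting function

*Proof of Theorem 6.1(iii).* It suffices to consider $\lambda\in[\delta,1]$. Define the Prüfer angle $\phi(\zeta,\lambda)$ of the solution (6.5) by $\cot\phi=\psi'/\psi$, with $\phi(\zeta_1,\lambda)\in(0,\pi)$. Eigenvalues occur when
$$
\phi(\zeta_2,\lambda)-\operatorname{arccot}m_+(\lambda)\in\pi\mathbb Z .
$$
By (6.9), this difference has negative derivative at each such point.

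The function $y=\rho^{1/2}\psi$ solves $y''+(V-\lambda+O(\varepsilon))y=0$. At $\lambda=1$, it has at most one zero. It follows that $\mathcal N_\varepsilon(\lambda)$ equals the number of zeros of $y$ in $J$, up to $O(1)$.

Fix $u_2\in(u_+,2/3)$ with $u_2\ne\hat u$. The middle branch is normally repelling on $[u_1,u_2]$. By Fenichel theory and (P2), the interval $J$ splits into at most three parts:

1. an initial interval of length $O(1/\varepsilon)$ on which $V=V_0(u_0(\varepsilon(\zeta-\zeta_1)))+O(\varepsilon)$, where $u_0$ now denotes the reduced trajectory with $u_0(0)=u_1$; at its end, $u_0=\min\{\hat u_\varepsilon,u_2\}+O(\varepsilon|\log\varepsilon|)$;
2. if $\hat u>u_2$, an interval on which $V<0$;
3. a terminal interval of length $O(|\log\varepsilon|)$.

The last two parts contain $O(|\log\varepsilon|)$ zeros. On the first, Sturm's theorem lets us compare with the equations
$$
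y''+Py=0,\qquad P=V_0(u_0)-\lambda\pm C\varepsilon .
$$
Each $P$ has at most two intervals of monotonicity. The set $\{P<\varepsilon^2\}$ consists of at most two intervals of length $O(1/\varepsilon)$, and so contains $O(1)$ zeros.

On $\{P\ge\varepsilon^2\}$, the angle defined by $\tan\tilde\phi=\sqrt P\,y/y'$ satisfies
$$
\tilde\phi'=\sqrt P+\frac{P'}{4P}\sin2\tilde\phi .
$$
The total variation of $\log P$ on this set is $O(|\log\varepsilon|)$. The number of zeros is therefore $\pi^{-1}\int\sqrt{P_+}\,d\zeta+O(|\log\varepsilon|)$.

Finally, $\Theta$ is Lipschitz in $\hat u$. It is also Lipschitz in $\lambda$, because $1/g$ is bounded and $\int_{V_0>\lambda}(V_0-\lambda)^{-1/2}du=\pi/\sqrt3$ for $\lambda<5/24$. Since $V_0<0$ on $[0,u_1]$ and on $[u_2,2/3]$, we obtain
$$
\int\sqrt{P_+}\,d\zeta=\varepsilon^{-1}\Theta(\lambda,\hat u_\varepsilon)+O(|\log\varepsilon|).
$$
This proves (iii). ∎

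## 7 Discussion

The Weyl law (1.1) always holds for the reaction–diffusion pulses of §4.3 with real slow absolute spectrum, and it holds generically for complex spectrum. In the complex case, analytic coefficients can prevent accumulation, but almost no coefficient drawn from (5.1) does. For the FitzHugh–Nagumo pulses, the leading term of the Morse index grows with $s$ while the take-off point moves from $u_-$ to $u_+$. It then stays constant, and finally decreases symmetrically.

Our general hypotheses do not contain those of [4]. The result there is local in $\lambda$, whereas Theorem 5.3 requires holomorphic boundary data and a regular point. Section 4.3 shows that reaction–diffusion pulses supply both.

Three questions remain open here. Theorem 5.4 perturbs the linearization, and we do not prove the corresponding statement for generic nonlinearities. For a fixed analytic system whose slow absolute spectrum has interior, Theorem 5.3(ii) identifies accumulation points but not the full limit. Finally, Theorem 6.1(i) counts the eigenvalues near the origin only to leading order. A finer description of them would be needed to count the folds along the branch of transitional pulses.
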